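\documentclass[aps,amsmath,letterpaper]{revtex4}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Inverted Tricritical Points at Fixed Frustration in the Blume-Emery-Griffiths Spin Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\pm J$ Blume-Emery-Griffiths spin glass is treated rigorously on Migdal-Kadanoff hierarchical lattices with a large rescaling factor, in every dimension $d>2$, including $d=3$. The limiting ferromagnetic boundary and its tricritical line are obtained in closed form. On one side of this line the density jumps. On the other side the energy, density, and magnetization are continuous. This proves inverted tricriticality, previously found numerically by changing the antiferromagnetic bond concentration together with the temperature. The inversion is also proved to occur at fixed bond concentration, where the boundary is first order, second order, and first order again as temperature decreases.
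\end{abstract}

\maketitle

The Blume-Emery-Griffiths (BEG) model \cite{BEG}, an Ising magnet with annealed vacancies, is the standard setting for tricriticality and for many other multicritical topologies \cite{Hoston}. Its ferromagnetic boundary is normally second order at high temperature and first order at low temperature. Quenched bond randomness works against the first-order segment. Arbitrarily weak randomness removes it in $d=2$, whereas a finite amount is expected to be needed in $d=3$ \cite{Hui,Aizenman,Falicov}.

\"Oz\c{c}elik and Berker \cite{OB} found that frustrated randomness can reverse the usual sequence. Their numerical renormalization-group flows, on a $d=3$ hierarchical lattice, gave an \emph{inverted tricritical point}, with the first-order segment on its high-temperature side. This inversion appears at constant chemical potential, along a boundary on which the concentration $p$ of antiferromagnetic bonds rises as the temperature falls. Different points of that boundary thus belong to different samples. No inversion at constant $p$ was reported. Later numerical work on the frustrated model, on hierarchical \cite{Antenucci} and cubic \cite{Paoluzzi} lattices, centered on the spin-glass transition and inverse freezing. In mean-field theory with a random crystal field, a second-order line can resume below a first-order segment, at a critical end point \cite{Sumedha}. The rigorous results known to us for spin glasses on hierarchical lattices concern spin 1/2 \cite{Collet,Pei}.

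Here we prove the inversion of Ref.~\cite{OB} for the same Hamiltonian, and we locate it analytically. We also prove a stronger form, \emph{inverted tricriticality at fixed $p$}, which is reached in a single sample by tuning only temperature and chemical potential. Our lattices include $d=3$, but their rescaling factor $b$ must be large, whereas Ref.~\cite{OB} used $b=3$. No numerical flows are used.

The Hamiltonian is
\begin{equation}
-\beta\mathcal H=\sum_{\langle ij\rangle}\big[J_{ij}s_is_j+Kq_iq_j-\Delta(q_i+q_j)\big],
\qquad s_i=0,\pm1,\quad q_i=s_i^2 .
\end{equation}
The $J_{ij}$ are independent, equal to $-J$ with probability $p$ and to $J>0$ otherwise. The lattice \cite{Ostlund} is built from blocks with two poles. A block of level 0 is one bond. A block of level $n+1$ joins its poles by $m=\lfloor b^{d-1}\rfloor$ parallel chains, each made of $b$ blocks of level $n$ in series. Thus $m=b^2$ in $d=3$.

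Let $H_n(s,s')=H_n(-s,-s')$ be the logarithm of the partition function of a level-$n$ block with fixed poles. Let $J_n=[H_n(+,+)-H_n(+,-)]/2$ be its renormalized coupling. The exact recursion is
\begin{equation}
H_{n+1}=\sum_{\alpha=1}^m\Phi_\alpha,\qquad
e^{\Phi(s_0,s_b)}=\sum_{s_1,\dots,s_{b-1}}\exp\sum_{i=1}^bH^i(s_{i-1},s_i),
\end{equation}
where each chain $\Phi_\alpha$ has its own independent copies $H^i$ of $H_n$. We write $\E$ for the quenched average and $\bar H_n=\E H_n$. The law of a block is invariant under the reflection that exchanges its poles.

The free energy per bond is $f=\lim_n(mb)^{-n}\bar H_n$. The density and the magnetization are the bond averages of $(q_i+q_j)/2$ and $(s_i+s_j)/2$. With the poles $s,s'$ left free, the system is \emph{ferromagnetic} if $\E\langle ss'\rangle\to1$ as $n\to\infty$, and \emph{paramagnetic} if $\E|\langle ss'\rangle|\to0$.

We fix $K/J$ in $(-1,3)$, which includes the case $K=0$ of Ref.~\cite{OB}, and use the variables
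\begin{equation}
a=b(J+K-2\Delta),\qquad u=b\,e^{-(J+K)/2},\qquad \nu=(1-2p)^b .
\end{equation}
The temperature $1/J=(1+K/J)/[2\ln(b/u)]$ increases with $u$. With $\omega=(a^2/4+2u^2)^{1/2}$, define
\begin{gather}
X_\pm=\frac1{2u}\Big(\omega\coth\omega+\frac a2\pm\frac{\omega e^{a/2}}{\sinh\omega}\Big),\qquad
X_0=\frac1u\Big(\omega\coth\omega-\frac a2\Big),\label{X}\\
\Lambda=\ln\frac{X_+}{X_-},\qquad h=\tfrac12\ln(X_+X_-)+\tfrac12\nu\Lambda,\qquad g=-\ln X_0 .\label{hg}
\end{gather}
As shown below, $h$ and $g$ have positive $a$-derivatives and run from $-\infty$ to $\infty$. The limiting phase boundary $a_c(u,\nu)$ is the unique root of
\begin{equation}
\min(h,\,h+g)=0 .
\end{equation}
The tricritical line $a_t(u),\nu_t(u)$ is the solution of $h=g=0$. In terms of a parameter $S>0$, it is
\begin{equation}
\begin{gathered}
2\cosh\omega=3S+\frac1S,\qquad u=\frac{S\omega}{\sinh\omega},\qquad a_t=u\Big(1+\frac1{S^2}\Big),\\
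X_\pm=1+\frac1{2S^2}\pm\frac{e^{a_t/2}}{2S},\qquad \nu_t=-\frac{\ln(X_+X_-)}{\ln(X_+/X_-)} .
\end{gathered}\label{tri}
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Fix $d>2$, $K/J\in(-1,3)$, and $\epsilon>0$. Fix a compact box of values $(a,u,\nu)$ with $u>0$ and $0<\nu<1$, whose range of $a$ contains every $a_c$ in its interior. For all sufficiently large $b$, the following hold in this box.}

(i) \emph{The system is ferromagnetic for $a>a_c+\epsilon$ and paramagnetic for $a<a_c-\epsilon$.}

(ii) \emph{If $\nu>\nu_t(u)+\epsilon$, the boundary is first order. There is a single $a_*$, with ferromagnetism for $a>a_*$ and paramagnetism for $a<a_*$. The density jumps at $a_*$ by at least $\partial_a(h+g)|_{a_c}-\epsilon$.}

(iii) \emph{If $\nu<\nu_t(u)-\epsilon$, the boundary is second order. At every boundary point of the ferromagnetic phase, $f$ is differentiable in $J$, $K$, $\Delta$, and a magnetic field. The energy and density are continuous there, and the magnetization tends to zero.}
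\medskip

For large $b$, any change of order is therefore confined to an arbitrarily small neighborhood of the line (\ref{tri}). This is the sense in which we call its points tricritical. Expanding Eq.~(\ref{tri}) for $S\to\infty$ gives
\begin{equation}
3S\sim e^{3u/2},\qquad \frac{da_t}{du}\to1,\qquad \nu_t\sim\tfrac34e^{-u}.\label{asy}
\end{equation}

Cross-sections at constant $\Delta/J$ become planes of constant $a$, since $a$ then varies by a relative amount $O(1/\ln b)$ within the box. In such a plane the boundary is $h=\max(0,-g)$. This fixes one $\nu$ for each $u$, because $h$ increases with $\nu$ and $g$ does not depend on it. The boundary is first order where $a<a_t(u)$ and second order where $a>a_t(u)$. By Eq.~(\ref{asy}), for all large $u$ the first-order side of the tricritical point is its high-temperature side. This is the topology of Ref.~\cite{OB}.

Cross-sections at constant $p$ are planes of constant $\nu$. Substitution in Eq.~(\ref{tri}) gives $\nu_t=-0.056\ldots$ at $S=1$ ($u\approx0.76$) and $\nu_t=0.0491\ldots$ at $S=5$ ($u\approx1.80$). Also, $\nu_t\to0$ at large $u$. Hence, for every fixed $0<\nu<0.049$, the boundary passes through the sequence
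\[
\text{first order}\ \longrightarrow\ \text{second order}\ \longrightarrow\ \text{first order}
\]
as temperature is lowered. Since $\nu_t$ is analytic in $u$, the sign changes of $\nu_t-\nu$ are isolated. The highest one is an inverted tricritical point at fixed $p$. It lies at
\begin{equation}
u=\ln\frac3{4\nu}+o(1),\qquad \nu\to0 .
\end{equation}

The origin of this inversion is visible at large $u$. There $X_\pm\approx1\pm t$, where $t\approx\frac32e^{-u}$ is the spin correlation carried by one chain. The mean attraction that a chain induces between two occupied, aligned sites is $h-g\approx\nu t-t^2/2$. The first term comes from the ferromagnetic bias, and the second is the cost of frustration. Cooling increases $t$ and turns the attraction into a repulsion at $t=2\nu$, which is twice the Nishimori value \cite{Nishimori} for the chain. The quantity $h-g$ plays the role that $J+K$ has in the pure model \cite{Hoston}.

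We now prove the theorem by bounding the renormalization-group flows. Three ideas are borrowed. Averaging over many branches and descending through nested blocks were used by Collet and Eckmann \cite{Collet}. The comparison of wall energies with random bulk energies is that of Imry and Ma \cite{Imry}. Fixing a coexistence point one scale at a time follows Ref.~\cite{GKK}. Throughout, $c$ and $C$ are positive constants independent of $b$, of $n$, and of the point in the box, and $b$ is large.

The first renormalization step is explicit. In the basis $(+,0,-)$, the transfer matrix of a ferromagnetic bond has diagonal entries $e^{a/b},1,e^{a/b}$. Its entry between $0$ and $\pm$ is $(u/b)e^{a/2b}$. Its entry between $+$ and $-$ is $e^{a/b}(u/b)^{4/(1+K/J)}=o(1/b)$. Its $b$th power $W$ therefore satisfies
\begin{equation}
W\to e^Q,\qquad Q=\begin{pmatrix}a&u&0\\u&0&u\\0&u&a\end{pmatrix}.
\end{equation}
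The convergence is locally uniform for complex $a$, so the $a$-derivatives also converge. Put $S=u\sinh\omega/\omega$ and separate the even and odd sectors. The $(+,0)$, $(+,\pm)$, and $(0,0)$ entries of $e^Q$ are then $e^{a/2}S$ times $1$, $X_\pm$, and $X_0$.

A chain of bonds whose signs have product $\tau$ has weight $W(s,\tau s')$, and $\E\tau=\nu$. Define $h_b,g_b,\Lambda_b$ by Eq.~(\ref{hg}), using the corresponding ratios of entries of $W$. They converge to $h,g,\Lambda$, and
\begin{equation}
\begin{gathered}
\bar H_1(+,0)-\bar H_1(0,0)=mg_b,\qquad \bar H_1(+,+)-\bar H_1(+,0)=mh_b,\\
J_1=\tfrac12\Lambda_b\sum_{\alpha=1}^m\tau_\alpha,\qquad \bar H_1(+,+)-\bar H_1(+,-)=m\nu\Lambda_b .
\end{gathered}\label{first}
\end{equation}

For the monotonicity in $a$, note that $|\partial_a\omega|<1/2$ and $0<(x\coth x)'<1$ for $x>0$. Hence $\partial_aX_0<0$. Duhamel's formula and Eq.~(\ref{X}) give
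\[
X_-=u\int_0^1e^{a(1-x)/2}\,\frac{\sinh\omega x}{\sinh\omega}\,dx,\qquad
X_+-X_-=\frac{\omega e^{a/2}}{u\sinh\omega}.
\]
We have $|\partial_\omega\ln(\sinh\omega x/\sinh\omega)|<1-x$, also in the limit $x\to0$. Both expressions thus have positive $a$-derivatives. Finally, $(X_+,X_-,X_0)$ tends to $(0,0,\infty)$ as $a\to-\infty$ and to $(\infty,u,0)$ as $a\to\infty$.

The even sector of $e^{Q-a/2}$ has determinant 1 and off-diagonal entries $\sqrt2S$. When $g=0$, its diagonal entries are therefore $2S+1/S$ and $S$. Their sum is $2\cosh\omega$ and their difference is $aS/u$, which gives Eq.~(\ref{tri}). At $a=a_t$ we have $h=\Lambda(\nu-\nu_t)/2$. By monotonicity, at $a=a_c$,
\begin{equation}
h=-g>0\ \text{ if }\nu>\nu_t,\qquad\quad h=0<g\ \text{ if }\nu<\nu_t .\label{cases}
\end{equation}

Fluctuations at all later steps obey a single bound. Set
\[
\vartheta=(b/m)^{3/8},\qquad R_n=(m\vartheta)^n,\qquad r_n=R_n/\sqrt b .
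\]
Since $d>2$, $\vartheta\to0$ as $b\to\infty$. Also $r_n\geq\sqrt m\gg\ln b$ for $n\geq1$. Call a chain of level-$n$ blocks \emph{good} if
\begin{equation}
\Big|\sum_{i\in I}(H^i-\bar H_n)(s,s')\Big|\leq\sqrt{|I|}\;r_n\label{good}
\end{equation}
for every set $I$ of consecutive blocks and all $s,s'$. We use McDiarmid's inequality \cite{McDiarmid}: if each of $N$ independent variables can change a function by at most $L$, then the function deviates from its mean by more than $x$ with probability at most $2e^{-2x^2/NL^2}$. The sum in Eq.~(\ref{good}) depends on $|I|m^nb^{n-1}$ signs $\tau$, with $L=\Lambda_b$. A chain therefore fails to be good with probability at most
\[
18b^2\exp[-2(m/b)^{n/4}/\Lambda_b^2]\leq(mb)^{-2n}.
\]

A pole touches $m^n$ chains of elementary bonds. Any two values of $H_n$, or of a chain $\Phi$ of level-$n$ blocks, thus differ by at most $Cm^n$. It follows that bad chains alter the means of such differences by less than 1. It also follows that $(mb)^{-n}\bar H_n$ converges, to a limit independent of the poles.

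We next identify the basins of two sinks. Let $\mathcal S$ be either $\{(+,+),(-,-)\}$ or $\{(0,0)\}$. The \emph{gap} $\gamma(H)$ is the value of $H$ on $\mathcal S$ minus its largest value off $\mathcal S$. Gaps are superadditive for blocks in parallel.

\medskip\noindent\textbf{Lemma 1.} \emph{$\gamma(H_n)\to\infty$ in probability if and only if $\gamma(\bar H_n)>10r_n$ for some $n\geq1$.}

\emph{Proof.} Suppose that all blocks of a chain have gap at least $x\geq\ln6b$. A configuration whose ends are off $\mathcal S$ has $k\geq1$ blocks off $\mathcal S$. For given $s_0$ and $k$, there are at most $(3b)^k$ such configurations. Each weighs at most $e^{-kx}$ times the constant configuration in $\mathcal S$. Summing over $k$ gives
\begin{equation}
\gamma(\Phi)\geq x-\ln6b .\label{gap}
\end{equation}

In a good chain we may take $x=\gamma(\bar H_n)-2r_n$. Hence $\gamma(\bar H_{n+1})\geq m[\gamma(\bar H_n)-3r_n]$ whenever $\gamma(\bar H_n)\geq3r_n$. Since $r_{n+1}=m\vartheta r_n$, the condition $\gamma(\bar H_n)>10r_n$ gives by induction $\gamma(\bar H_k)\geq6r_nm^{k-n}$ for all $k\geq n$. This grows faster than $r_k$, so Eq.~(\ref{good}) gives $\gamma(H_k)\to\infty$ in probability.

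Conversely, suppose $\gamma(H_n)\to\infty$. Let $Y_n\to\infty$ be the largest $x$ with $P[\gamma(H_n)<x]\leq1/(4b)$. With probability tending to 1, all $m$ chains of a level-$(n+1)$ block have nonnegative gap, by Eq.~(\ref{gap}). Each chain independently has all its block gaps at least $Y_n$ with probability at least $3/4$. At least half of the chains do so, except with probability $e^{-m/8}<1/(4b)$. Thus $Y_{n+1}\geq\frac m2(Y_n-\ln6b)\geq\frac m3Y_n$ for large $n$, and $Y_n/r_n\to\infty$. Finally, Eq.~(\ref{good}) gives $\gamma(\bar H_n)\geq Y_n-2r_n$. $\square$
\medskip

For the first choice of $\mathcal S$, the condition of Lemma 1 is equivalent to ferromagnetism. For the second choice, it defines the \emph{vacuum basin}, in which the poles are vacant and the system is paramagnetic. These two basins are disjoint. Both are open, since $\bar H_n$ is continuous in the parameters.

A second route to paramagnetism is the interruption of chains by vacancies. Write $e^{H(s,s')}=w(q,q')(1+tss')$, where $t$ is the hyperbolic tangent of the block coupling. Summing over the signs in a chain gives
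\begin{equation}
e^{\Phi(s_0,s_b)}=\sum_{q_1,\dots,q_{b-1}}2^{\sum_{0<i<b}q_i}\prod_{i=1}^bw_i(q_{i-1},q_i)
\Big[1+s_0s_b\prod_{i=1}^bt_i\prod_{0<i<b}q_i\Big].\label{gas}
\end{equation}
The $t$ of the chain is thus $P_0\prod_it_i$. Here $P_0$ is the weight fraction of the fully occupied pattern, with occupied ends and with the square bracket omitted. A level-1 block has $w(1,0)=w(0,1)=e^{mg_b}w(0,0)$ and
\begin{equation}
x\equiv\ln\frac{w(1,1)}{w(1,0)}=mh_b+(J_1-\E J_1)+\ln\frac{1+e^{-2J_1}}2 .\label{x}
\end{equation}
Moreover, $P(J_1<0)\leq e^{-m\nu^2/2}$. Fix a constant $A\geq5+\Lambda_b$, valid throughout the box.

\medskip\noindent\textbf{Lemma 2.} \emph{If $h_b\leq A/\sqrt m$, the system is paramagnetic.}

\emph{Proof.} Consider a chain of level-1 blocks. Keeping only the patterns with vacancies at odd junctions $i<b$ gives
\[
P_0\leq\prod_{i\ \mathrm{odd}}\big(1+\tfrac12e^{-x_i-x_{i+1}}\big)^{-1},
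\]
a product of $\lfloor b/2\rfloor$ independent factors. By Eq.~(\ref{x}), $x\leq0$ whenever $0\leq J_1\leq\E J_1-A\sqrt m$. By the Berry-Esseen theorem, this event has probability at least $c$. Hence $\E P_0\leq(1-c^2/3)^{\lfloor b/2\rfloor}$.

Now $|t|$ is subadditive in parallel, and it is submultiplicative in series by Eq.~(\ref{gas}). Therefore $\E|\tanh J_2|\leq m\E P_0\leq1/2$, and
$\E|\tanh J_{n+1}|\leq m(\E|\tanh J_n|)^b$, which tends to zero. The lemma follows from $|\langle ss'\rangle|\leq|\tanh J_n|$. $\square$
\medskip

Part (i) is now immediate. For $a>a_c+\epsilon$, Eq.~(\ref{first}) gives a ferromagnetic gap $m\min(h_b,h_b+g_b,\nu\Lambda_b)\geq cm>10r_1$. For $a<a_c-\epsilon$, there are two cases. If $h_b\leq0$, Lemma 2 applies. Otherwise $g_b<h_b+g_b\leq-c$, and the vacuum gap is at least $cm$.

The first-order transitions are flows that stay between the two basins. Write
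\[
\bar H_n(s,s')=\bar H_n(0,0)+\tfrac12D_n(q+q')-V_n(s,s'),
\]
where $D_n=\bar H_n(+,+)-\bar H_n(0,0)$, so that $V_n(s,s)=0$. The smallest wall energy is $\Gamma_n=\min_{s\neq s'}V_n(s,s')$. By Eq.~(\ref{first}), $\Gamma_1=m\min[(h_b-g_b)/2,\nu\Lambda_b]$.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that $\Gamma_1\geq cm$ and that the system lies in neither basin. Then, for every $n\geq1$, a good chain of level-$n$ blocks with equal ends has all its junction spins equal to the ends, except with Gibbs probability at most $e^{-55R_n}$.}

\emph{Proof.} Assume inductively that $\Gamma_n\geq100R_n$. Drop the index $n$, and measure logarithmic weights from $b\bar H_n(0,0)$. By Eq.~(\ref{good}), the constant configuration $s$ has logarithmic weight within $R$ of $bDq$.

A configuration with $k\geq1$ walls splits into these walls and at most $k+1$ constant runs. Its logarithmic weight is therefore at most $bD^+-k\Gamma+(2k+1)R$, where $D^+=\max(D,0)$. For given $s_0$ there are at most $(2b)^k$ such configurations. All nonconstant configurations together thus weigh at most
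\begin{equation}
\exp(bD^+-\Gamma+4R).\label{walls}
\end{equation}

If $bD>20R$, these bounds give a good chain a ferromagnetic gap of at least $17R$. If $bD<-20R$, they give it a vacuum gap of at least $17R$. In either case $\gamma(\bar H_{n+1})\geq16mR>10r_{n+1}$, contrary to the hypothesis.

Hence $b|D|\leq20R$. Each constant configuration then weighs at least $e^{-21R}$, while the bound (\ref{walls}) is at most $e^{24R-\Gamma}$. The ratio is at most $e^{45R-\Gamma}\leq e^{-55R}$, as claimed. The same two bounds give $\Gamma_{n+1}\geq m(\Gamma_n-46R_n)$. Consequently
\[
\Gamma_{n+1}/m^{n+1}\geq c-46\vartheta/(1-\vartheta)\geq100\vartheta^{n+1},
\]
which continues the induction. $\square$
\medskip

To prove part (ii), choose a short interval $\mathcal I$ around $a_c$, independent of $b$, on which $h>0>g$. This is possible, uniformly in $(u,\nu)$, by Eq.~(\ref{cases}) and compactness. On $\mathcal I$ we have $\Gamma_1\geq cm$. By the proof of (i), the right end of $\mathcal I$ is ferromagnetic and the left end is in the vacuum basin. The basins are open and disjoint, so some $a_*\in\mathcal I$ lies in neither.

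At $a_*$, fix both poles of a level-$n$ block to $s=+$ or to $s=0$, and let $\rho_n^s$ be the mean density. Descend through the levels using Lemma 3. The mean fraction of level-1 blocks whose poles are not both $s$ is at most
\[
\sum_{k\geq1}\big[e^{-55R_k}+(mb)^{-2k}\big],
\]
which tends to zero as $b\to\infty$. Hence $\rho_n^s=\rho_1^s+o(1)$, uniformly in $n$.

Now $\rho_n^s=b\,\partial_a[(mb)^{-n}\bar H_n(s,s)]$, and the functions in square brackets are convex in $a$ and converge to $f$. All limit points of $\rho_n^+$ and $\rho_n^0$ therefore lie between the one-sided derivatives of $bf$. The density jump is thus at least
\[
\rho_1^+-\rho_1^0-o(1)=\partial_a(h_b+g_b)-o(1).
\]
For a short enough $\mathcal I$, this is the bound stated in (ii).

The functions $\rho_1^s$ converge uniformly to continuous functions of $a$. We may therefore also choose $\mathcal I$ so that $\min_{\mathcal I}\rho_1^+>\max_{\mathcal I}\rho_1^0+c$. If two points $a_*<a_*'$ of $\mathcal I$ lay in neither basin, the right derivative of $f$ at $a_*$ would exceed its left derivative at $a_*'$. This contradicts convexity, so $a_*$ is unique. By connectedness, each side of $a_*$ in $\mathcal I$ lies in a single basin. Together with (i), this proves (ii).

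The second-order transitions are flows along which vacancies disappear. Consider a boundary point as in part (iii). It is not ferromagnetic, because that phase is open. It has $h_b\geq A/\sqrt m$, because otherwise Lemma 2 would make a neighborhood paramagnetic. It has $g_b\geq c$, by Eq.~(\ref{cases}) and by (i) with a smaller $\epsilon$. Define the least cost of vacating the left pole,
\[
\varphi(H)=\min_{s=\pm,\ s'}\big[H(s,s')-H(0,s')\big].
\]

\medskip\noindent\textbf{Lemma 4.} \emph{At such a point, $\varphi(H_n)\to\infty$ in probability.}

\emph{Proof.} For a chain of level-1 blocks, put
\[
y_0=\Phi(+,0)-\Phi(0,0),\qquad y_\pm=\Phi(+,\pm)-\Phi(0,+).
\]
Let $\xi=\min(x_1,mg_b)$. In Eq.~(\ref{gas}), occupying the left end multiplies $w_1$ by at least $e^\xi$. Hence $y_0\geq\xi$ and $\max(y_+,y_-)\geq\xi$, so that
\[
\varphi(\Phi)=\min(y_0,y_+,y_-)\geq\xi-|y_+-y_-| .
\]
Equation (\ref{x}) gives $\E\xi\geq(A-\Lambda_b/2)\sqrt m-\ln2\geq4\sqrt m$. The difference $y_+-y_-$ is bounded by $Cm$, and it is negative only if some block has a negative coupling. The mean of its negative part is therefore at most $Cmb\,e^{-m\nu^2/2}=o(1)$.

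Suppose that $\E(y_+-y_-)\geq2\sqrt m$. Since also $\E y_0\geq4\sqrt m$ and $\E y_+\geq3\sqrt m$, the ferromagnetic gap of $\bar H_2$ is at least $2m^{3/2}$. This exceeds $10r_2=10m^{3/2}(b/m)^{1/4}$, so Lemma 1 would give ferromagnetism. Hence $\E(y_+-y_-)<2\sqrt m$, and $\E\varphi(\Phi)>0$.

The quantity $\varphi$ is superadditive in parallel, and for a chain it is at least that of the first block. Thus $\varphi(H_n)$ is bounded below by a sum of $m^{n-1}$ independent copies of $\varphi(\Phi)$. The law of large numbers completes the proof. $\square$
\medskip

By reflection, the same holds for the right pole. From here on $b$ is fixed, and $o(1)$ means convergence in probability as $n\to\infty$. Lemma 4 shows that, whatever the ends of a chain of level-$n$ blocks, all its interior junctions are occupied with Gibbs probability $1-o(1)$.

Let $O$ be a bounded bond observable. Let $O_n(s,s')$ be its Gibbs expectation with fixed poles, averaged over the bonds of a level-$n$ block. Denote its extreme values over the poles by $O_n^{\max}$ and $O_n^{\min}$. Conditioning on the junction spins gives
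\begin{equation}
O_{n+k}(s,s')=(mb)^{-k}\sum_e\big\langle O_n^{(e)}(\text{poles of }e)\big\rangle,\label{O}
\end{equation}
where $e$ runs over the level-$n$ blocks. So $O_{n+k}^{\max}$ is at most an average of $(mb)^k$ independent copies of $O_n^{\max}$. Hence $\E O_n^{\max}$ decreases to a limit $O^{\max}$. The law of large numbers then gives $\E(O_n^{\max}-O^{\max})^+\to0$, and therefore $O_n^{\max}\to O^{\max}$ in probability. The same holds for the minima.

Add a field $\lambda$ conjugate to $O$. The same conditioning gives
\[
f(\lambda)-f(0)\leq(mb)^{-n}\,\E\max_{s,s'}\big[H_n^\lambda(s,s')-H_n^0(s,s')\big].
\]
Both one-sided derivatives of $f$ thus lie in $[\E O_n^{\min},\E O_n^{\max}]$ for every $n$. These bounds are continuous in all the parameters, including $p$. Part (iii) therefore follows once we show that $O^{\max}=O^{\min}$ at the boundary point.

First let $O$ be even under spin reversal, as are the observables conjugate to $J$, $K$, and $\Delta$. For a block with occupied poles, $O_n$ then depends only on the product of the poles. In a chain with occupied interior, the products $s_{i-1}s_i$ for $2\leq i\leq b-1$ are independent signs with means $t_i$, conditioned on their total product $s_1s_{b-1}$. Write $|t_i|=e^{-\alpha_i}$. Reversing the total product changes the probability that $s_{i-1}s_i=1$ by
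\[
\frac{(1-t_i^2)\prod_{j\neq i}|t_j|}{1-\prod_jt_j^2}=\frac{\sinh\alpha_i}{\sinh\sum_j\alpha_j}.
\]
These changes sum to at most 1, because $\sinh$ is superadditive. The case of a vanishing $t_j$ follows by continuity.

Now compare any two choices of the chain ends, and count each of the two end blocks as 1. The total variation distances between the laws of the block poles, taken up to spin reversal, sum to at most $3+o(1)$. Equation (\ref{O}) with $k=1$ gives
\[
O^{\max}-O^{\min}\leq\frac3b\,(O^{\max}-O^{\min}),
\]
so this difference vanishes.

Finally, let $O$ be the magnetization, so that $O^{\max}=-O^{\min}=\mu$, and suppose that $\mu>0$. The system is not ferromagnetic, so by Lemma 4 the coupling $J_n$ does not tend to $+\infty$ in probability. There are thus $Y,\eta>0$ with $P(J_n\leq Y)\geq2\eta$ for infinitely many $n$. Reflecting a block preserves $J_n$ and reverses the sign of $O_n(-,+)$. Hence a block has both $J_n\leq Y$ and $O_n(-,+)\leq0$ with probability at least $\eta$. With probability at least $\eta^4$, blocks 2 to 5 of a given chain all have these two properties.

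Suppose that this happens and that the five junctions $s_1,\dots,s_5$ are occupied. If none of the four blocks is in the state $(-,+)$, these spins are nonincreasing, so three consecutive ones are equal. Reversing the middle one creates a state $(-,+)$ and multiplies the weight by at least $e^{-4Y}$. This map is at most three-to-one. Therefore, whatever the chain ends, one of the four blocks is in the state $(-,+)$ with Gibbs probability at least $(1+3e^{4Y})^{-1}-o(1)$.

That block contributes at most 0 to Eq.~(\ref{O}), while every block contributes at most $\mu+o(1)$. Averaging and letting $n\to\infty$ along the chosen sequence gives
\[
\mu\leq\mu-\frac{\eta^4\mu}{mb\,(1+3e^{4Y})},
\]
a contradiction. Thus $\mu=0$, and the theorem is proved.

The theorem gives no explicit threshold for $b$. It does not cover the $b=3$ lattice of Ref.~\cite{OB} or the cubic lattice. At finite $b$, it leaves unresolved the shrinking neighborhood of the line (\ref{tri}), which could contain finer structure such as a critical end point. It also does not decide whether a narrow spin-glass region adjoins the second-order boundary. The order of the ferromagnetic boundary on the two sides of the line, and hence both inversions, are unaffected by these last two questions.

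\begin{thebibliography}{99}
\bibitem{BEG} M. Blume, V. J. Emery, and R. B. Griffiths, Phys. Rev. A \textbf{4}, 1071 (1971).
\bibitem{Hoston} W. Hoston and A. N. Berker, Phys. Rev. Lett. \textbf{67}, 1027 (1991).
\bibitem{Hui} K. Hui and A. N. Berker, Phys. Rev. Lett. \textbf{62}, 2507 (1989).
\bibitem{Aizenman} M. Aizenman and J. Wehr, Phys. Rev. Lett. \textbf{62}, 2503 (1989).
\bibitem{Falicov} A. Falicov and A. N. Berker, Phys. Rev. Lett. \textbf{76}, 4380 (1996).
\bibitem{OB} V. O. \"Oz\c{c}elik and A. N. Berker, Phys. Rev. E \textbf{78}, 031104 (2008); arXiv:0803.2720.
\bibitem{Antenucci} F. Antenucci, A. Crisanti, and L. Leuzzi, J. Stat. Phys. \textbf{155}, 909 (2014); arXiv:1303.3829.
\bibitem{Paoluzzi} M. Paoluzzi, L. Leuzzi, and A. Crisanti, Phys. Rev. Lett. \textbf{104}, 120602 (2010); arXiv:0911.1152.
\bibitem{Sumedha} Sumedha and S. Mukherjee, Phys. Rev. E \textbf{101}, 042125 (2020); arXiv:1907.06454.
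\bibitem{Collet} P. Collet and J.-P. Eckmann, Commun. Math. Phys. \textbf{93}, 379 (1984).
\bibitem{Pei} Y. R. Pei, arXiv:2609.38220 (2026).
\bibitem{Ostlund} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12}, 4961 (1979); R. B. Griffiths and M. Kaufman, Phys. Rev. B \textbf{26}, 5022 (1982).
\bibitem{Nishimori} H. Nishimori, \emph{Statistical Physics of Spin Glasses and Information Processing} (Oxford University Press, 2001).
\bibitem{Imry} Y. Imry and S.-k. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{GKK} K. Gaw\c{e}dzki, R. Koteck\'y, and A. Kupiainen, J. Stat. Phys. \textbf{47}, 701 (1987).
\bibitem{McDiarmid} C. McDiarmid, in \emph{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\end{thebibliography}

\end{document}
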